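\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=30mm,vmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\B{\mathfrak{B}}
\def\HH{\mathcal{H}}
\def\F{\mathcal{F}}
\def\N{\mathcal{N}}
\DeclareMathOperator{\ppg}{prop}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Random signs and two characterisations of Property A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu, Li and Zhang proved that a discrete metric space of bounded geometry has Property~A exactly when its Roe algebra and its quasi-local algebra agree. Their proof uses a matrix discrepancy theorem of Kadison--Singer type. We give a short proof that starts from any non-compact ghost and uses only independent random signs and Hoeffding's inequality. We also remove the Kadison--Singer machinery from the companion theorem, due to Fu--Li--Zhang and Deng--Tian, that Property~A is equivalent to the equality of the maximal and reduced Roe algebras.
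\end{abstract}

\maketitle

\section{Introduction}

The Roe algebra of a metric space, which goes back to Roe's index theory \cite{Roe88}, is built from operators of finite propagation. Two other algebras lie close to it. The quasi-local algebra contains it, and the maximal Roe algebra maps onto it. It was recently shown that Yu's Property~A \cite{Yu00} decides whether they differ from it \cite{FLZ,DT}. The aim of this note is to prove this by elementary means.

We fix a discrete metric space $(X,d)$ of \emph{bounded geometry}, meaning that $N(r):=\sup_x|B(x,r)|$ is finite for every $r$, where $B(x,r)$ is the closed ball. Let $\HH_0$ be a nonzero separable Hilbert space. For $C\subseteq X$, let $\chi_C$ be the projection of $\ell^2(X;\HH_0)$ onto $\ell^2(C;\HH_0)$. A bounded operator $T=(T_{x,y})$ on $\ell^2(X;\HH_0)$ has \emph{propagation} $\ppg(T):=\sup\{d(x,y):T_{x,y}\ne0\}$, and is \emph{locally compact} if all $\chi_{\{x\}}T$ and $T\chi_{\{x\}}$ are compact. The locally compact operators of finite propagation form a $*$-algebra $\CC[X;\HH_0]$, whose norm closure is the \emph{Roe algebra} $C^*(X;\HH_0)$. We write $C^*_u(X):=C^*(X;\CC)$.

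\subsection{Quasi-locality}
Put
\[
q_r(T):=\sup\{\|\chi_CT\chi_D\|:C,D\subseteq X,\ d(C,D)>r\}.
\]
We call $T$ \emph{quasi-local} if $q_r(T)\to0$ as $r\to\infty$. The \emph{quasi-local algebra} $C^*_q(X;\HH_0)$ consists of the operators that are both quasi-local and locally compact. \v{S}pakula and Zhang \cite[Theorem~3.3]{SZ20} showed that it equals $C^*(X;\HH_0)$ if $X$ has Property~A. Ozawa \cite{Oza} showed that it is strictly larger if $X$ contains expanders. The general case was settled by Fu, Li and Zhang \cite[Theorem~A]{FLZ}. In the statement, a \emph{ghost} is an operator on $\ell^2(X)$ whose matrix belongs to $c_0(X\times X)$.

\begin{introthm}[Fu--Li--Zhang]\label{thm:A}
Let $X$ be a discrete metric space of bounded geometry and $\HH_0$ a nonzero separable Hilbert space. Then $C^*(X;\HH_0)=C^*_q(X;\HH_0)$ if and only if $X$ has Property~A. If Property~A fails, there is a quasi-local ghost on $\ell^2(X)$ outside $C^*_u(X)$.
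\end{introthm}

The proof in \cite{FLZ} rests on a spectral balancing theorem. This is derived from the theorem of Kyng, Luh and Song \cite{KLS}, a refinement of the solution of the Kadison--Singer problem, by counting signings, a compression argument, concentration on the cube and recursive splitting. A Hahn--Banach argument then turns balancing into quasi-locality. We replace this whole chain by one inequality, Proposition~\ref{prop:moment}, which is proved with a union bound. Our proof of Theorem~\ref{thm:A} also needs neither Elek's theorem on uniform local amenability \cite{Elek} nor representation theory.

\subsection{Weak containment}
The \emph{maximal Roe algebra} $C^*_{\max}(X;\HH_0)$ is the completion of $\CC[X;\HH_0]$ for the supremum of the norms in all $*$-representations. \v{S}pakula and Willett \cite[Proposition~1.3]{SW} showed that the quotient map $\lambda:C^*_{\max}(X;\HH_0)\to C^*(X;\HH_0)$ is injective if $X$ has Property~A. The converse was proved in \cite[Theorem~E]{FLZ} and, for $\HH_0=\CC$, by Deng and Tian \cite{DT}.

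\begin{introthm}[Fu--Li--Zhang, Deng--Tian]\label{thm:B}
For $X$ and $\HH_0$ as above, $\lambda$ is an isomorphism if and only if $X$ has Property~A.
\end{introthm}

Here we keep the plan common to \cite{FLZ} and \cite{DT}, which is to sign the edges of graphs of large girth, and we use the state constructed in \cite{DT}. Those papers obtain the signs from \cite{KLS} and \cite{MSS} respectively, after adjusting the degrees of the graphs. We show that random signs suffice, with no adjustment of degrees. We also treat all $\HH_0$ at once. The results of \cite{FLZ} on strong quasi-locality do not involve Property~A and are not discussed here.

\subsection{Outline of proofs}
In view of \cite{SZ20,SW}, only spaces without Property~A have to be considered. By a theorem of Roe and Willett \cite{RW}, such a space carries a non-compact ghost $H\in C^*_u(X)$. This is the only result from coarse geometry used for the two converses. In Section~\ref{sec:prep} we find finite sets $Y$ on which $H$ has small columns, and on which its norm stays large after any small proportion of the points is deleted.

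Sections~\ref{sec:moment} and~\ref{sec:ql} prove Theorem~\ref{thm:A}. Following \cite{FLZ}, we consider a row operator $V=(\sigma_1H,\dots,\sigma_kH)$, where the $\sigma_j$ are $\pm1$-valued functions on $Y$. We choose them at random, as Ozawa chooses subspaces in \cite{Oza}. On a very large set, random signs must behave badly somewhere. The main point is that deleting a small proportion of $Y$ repairs this. On the remaining set Khintchine's fourth moment inequality holds for all vectors at once, and it gives
\[
\|\chi_CV\chi_D\|^2\le23\,\|\chi_CH\chi_D\|
\]
for all subsets $C,D$, with a constant independent of $k$. A variant of the averaging argument in \cite[Lemma~1]{Oza} then yields a diagonal sign matrix $U$ for which $VUV^*$ is far from all operators of small propagation. Section~\ref{sec:max} proves Theorem~\ref{thm:B} and depends only on Section~\ref{sec:prep}.

Two of our devices have a history. Controlling bounded vectors by a random choice, and then discarding coordinates to control all vectors, is the strategy of Bourgain and Tzafriri \cite{BT} (see also \cite{Tropp}). We implement it by extremal choices instead of a factorisation theorem. Level set decompositions like Lemma~\ref{lem:flat} are known from spectral graph theory \cite{BL} and from work on weighted hyperfiniteness \cite{RWZ,Elek}.

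\section{Preparations: flat vectors and ghosts}\label{sec:prep}

We write $|v|$ for the Euclidean norm of $v\in\CC^k$, and $\N_r(C):=\{x:d(x,C)\le r\}$. For $Y\subseteq X$, an operator on $\ell^2(Y)$ acts coordinatewise on $\ell^2(Y;\CC^k)$ with the same norm and propagation, and we keep the same letter for it. Two standard facts will be used.
\begin{itemize}
\item \emph{Hoeffding's inequality} \cite{Hoe}. If $S$ is a finite sum of independent real random variables with values in intervals of lengths $l_i$, then $\PP(S>\EE S+t)\le\exp(-2t^2/\sum_i l_i^2)$ for $t>0$.
\item \emph{The volume bound}. A Euclidean ball of radius $a$ in $\mathbb R^p$ can be covered by at most $(1+4a/s)^p$ closed balls of diameter $s$.
\end{itemize}

\subsection{Flat vectors}
A vector $\xi\in\ell^2(X;\CC^k)$ is \emph{$M$-flat} if $|\xi(x)|\le M|\xi(y)|$ for all $x,y\in\supp\xi$. Up to a small error, every vector splits into flat pieces that are far apart.

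\begin{lem}\label{lem:flat}
Given $R,\varepsilon>0$, there is $M\ge1$ with the following property. For every finitely supported $\xi\in\ell^2(X;\CC^k)$ there are sets $\Omega_i\subseteq\supp\xi$, at mutual distances greater than $R$, such that each $\xi_i:=\chi_{\Omega_i}\xi$ is $M$-flat and $\|\xi-\sum_i\xi_i\|\le\varepsilon\|\xi\|$.
\end{lem}

\begin{proof}
Choose an integer $p\ge2$ with $1/p+N(R)/p^2\le\varepsilon^2$, and put $M:=p^p$. The \emph{level} of $x\in\supp\xi$ is $\lfloor\log_p|\xi(x)|\rfloor$. For some integer $a$, the points whose level is congruent to $a$ modulo $p$ contribute at most $\|\xi\|^2/p$ to $\|\xi\|^2$. Discard them. Discard also every $x$ such that $|\xi(y)|>p|\xi(x)|$ for some $y\in B(x,R)$. These points contribute at most
\[
\sum_x\sum_{y\in B(x,R)}p^{-2}|\xi(y)|^2\le N(R)p^{-2}\|\xi\|^2 .
\]
Let $\Omega_i$ consist of the remaining points with level strictly between $a+ip$ and $a+(i+1)p$. Then $\xi_i$ is $M$-flat, and the error is at most $\varepsilon\|\xi\|$. If $x\in\Omega_i$ and $y\in\Omega_j$ with $i<j$, their levels differ by at least two, so $|\xi(y)|>p|\xi(x)|$. As $x$ was not discarded, $d(x,y)>R$.
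\end{proof}

\subsection{Ghosts}
The ghosts in $C^*_u(X)$ form a closed ideal. If $X$ does not have Property~A, this ideal contains a non-compact operator \cite[Theorem~1.3]{RW}. We use this in the following form.

\begin{prop}\label{prop:ghost}
Suppose that $X$ does not have Property~A. There are a positive contraction $H\in C^*_u(X)$ and $\tau\in(0,1)$ such that, for every $\eta>0$ and every finite $F\subseteq X$, some non-empty finite set $Y\subseteq X\setminus F$ satisfies:
\begin{enumerate}
\item $\|H\delta_y\|\le\eta$ for all $y\in Y$;
\item $\|\chi_ZH\chi_Z\|\ge\frac12$ for all $Z\subseteq Y$ with $|Y\setminus Z|\le\tau|Y|$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a ghost $G\in C^*_u(X)$ of essential norm one, and define $H:=\min(G^*G,1)$ by functional calculus. This is a positive ghost whose norm and essential norm are both one. Fix a self-adjoint $K$ and $R>0$ with $\ppg(K)\le R$ and $\|H-K\|\le\frac1{10}$. Let $M$ be given by Lemma~\ref{lem:flat} for $R$ and $\varepsilon=\frac1{20}$, and put $\tau:=(20M)^{-2}$.

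Since $H^2$ is a ghost, $\|H\delta_y\|^2=(H^2)_{y,y}$ vanishes at infinity. After enlarging $F$, we may therefore assume that $\|H\delta_y\|\le\eta$ for all $y\notin F$. As $H$ has essential norm one, there is a finitely supported unit vector $\xi\in\ell^2(X\setminus F)$ with $\langle H\xi,\xi\rangle\ge\frac9{10}$. Let $\xi'=\sum_i\xi_i$ be given by Lemma~\ref{lem:flat}. Then $\langle H\xi',\xi'\rangle\ge\frac8{10}$, so
\[
\sum_i\langle K\xi_i,\xi_i\rangle=\langle K\xi',\xi'\rangle\ge\tfrac7{10}\ge\tfrac7{10}\sum_i\|\xi_i\|^2 .
\]
Normalising a suitable $\xi_i$, we get an $M$-flat unit vector $\zeta$ with $\langle K\zeta,\zeta\rangle\ge\frac7{10}$, and hence $\langle H\zeta,\zeta\rangle\ge\frac6{10}$. Put $Y:=\supp\zeta$. Flatness gives $|\zeta(y)|^2\le M^2/|Y|$. For $Z$ as in (2), it follows that $\|\zeta-\chi_Z\zeta\|\le M\sqrt\tau=\frac1{20}$, so $\langle H\chi_Z\zeta,\chi_Z\zeta\rangle\ge\frac12$.
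\end{proof}

\section{A fourth moment estimate}\label{sec:moment}

Let $Y$ be a finite set and $\sigma:Y\to\{-1,1\}^k$ a map. For $f\in\ell^2(Y;\CC^k)$, define $\Phi_\sigma(f)\in\ell^2(Y)$ by
\[
\Phi_\sigma(f)(x):=\frac{|\langle f(x),\sigma(x)\rangle|^2}{|f(x)|},
\]
with value $0$ where $f(x)=0$. Clearly $0\le\Phi_\sigma(f)(x)\le k|f(x)|$. For vectors coming from a ghost, the factor $k$ can be replaced in norm by an absolute constant.

\begin{prop}\label{prop:moment}
Let $H\in C^*_u(X)$ be a contraction, $k\ge1$ an integer and $\tau>0$. There is $\eta>0$ with the following property. Let $Y\subseteq X$ be a non-empty finite set with $\|H\delta_y\|\le\eta$ for all $y\in Y$, and put $A:=\chi_YH\chi_Y$. Then there are $\sigma:Y\to\{-1,1\}^k$ and $Z\subseteq Y$ with $|Y\setminus Z|\le\tau|Y|$ such that
\begin{equation}\label{eq:moment}
\|\Phi_\sigma(A\xi)\|\le23\|\xi\|\quad\text{for all}\quad\xi\in\ell^2(Z;\CC^k).
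\end{equation}
\end{prop}

The proof uses two simple properties of $\Phi_\sigma$.

\begin{lem}\label{lem:Phi}
Let $f,f'\in\ell^2(Y;\CC^k)$.
\begin{enumerate}
\item If $\sigma$ is uniformly random, then $\EE\|\Phi_\sigma(f)\|^2\le3\|f\|^2$.
\item For every $\sigma$, we have $\|\Phi_\sigma(f)-\Phi_\sigma(f')\|\le3k\|f-f'\|$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to treat one point $x$. Write $p(v):=|\langle v,\sigma(x)\rangle|\le\sqrt k\,|v|$. In the expansion of $\EE\,p(v)^4$, only the terms whose four indices coincide in pairs survive. There are three pairings, so $\EE\,p(v)^4\le3|v|^4$, which gives (1). For $0<|w|\le|v|$ we have
\[
\left|\frac{p(v)^2}{|v|}-\frac{p(w)^2}{|w|}\right|
\le\frac{p(v-w)\,(p(v)+p(w))}{|v|}+p(w)^2\,\frac{|v|-|w|}{|v||w|}\le3k|v-w|.
\]
The case $w=0$ is clear, and (2) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moment}]
Choose a contraction $K_0$ and $R>0$ with $\ppg(K_0)\le R$ and $\|H-K_0\|\le1/k$. Let $M$ be given by Lemma~\ref{lem:flat} for $2R$ and $\varepsilon=1/k$. Put
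\[
\alpha:=\frac{\tau}{N(2R)}\quad\text{and}\quad c:=\frac{2\alpha^2}{k^4M^4N(R)},
\]
and then choose $\eta>0$ so small that
\begin{equation}\label{eq:eta}
\bigl(1+4kM/\sqrt\alpha\bigr)^{2k^3\eta^2}<e^c .
\end{equation}
Given $Y$, put $m:=|Y|$ and $K:=\chi_YK_0\chi_Y$. Consider the compact set
\[
\F:=\bigl\{\xi\in\ell^2(Y;\CC^k):|\xi(y)|\in\{0\}\cup[1,M]\text{ for all }y\in Y\bigr\}.
\]

\emph{Step 1: large flat vectors.} We find $\sigma$ such that
\begin{equation}\label{eq:17}
\|\Phi_\sigma(K\xi)\|\le17\|\xi\|
\end{equation}
for every $\xi\in\F$ with $\|\xi\|^2\ge\alpha m$.

Let $\sigma$ be uniformly random, fix $\xi_0\in\F$ and put $f:=K\xi_0$. We have $|f(x)|^2\le\|\chi_{B(x,R)}\xi_0\|^2\le M^2N(R)$ and $\|f\|^2\le\|\xi_0\|^2\le M^2m$, so $\sum_x|f(x)|^4\le M^4N(R)m$. The variables $\Phi_\sigma(f)(x)^2$ are independent and lie in $[0,k^2|f(x)|^2]$. By Lemma~\ref{lem:Phi}(1) and Hoeffding's inequality,
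\begin{equation}\label{eq:hoeffding}
\PP\bigl(\|\Phi_\sigma(K\xi_0)\|^2>3\|\xi_0\|^2+\alpha m\bigr)\le e^{-cm}.
\end{equation}

Let $P\in\B(\ell^2(Y))$ be the spectral projection of $A^*A$ for $(k^{-2},\infty)$. Then $\|A(1-P)\|\le1/k$, so $\|K(1-P)\|\le2/k$. Since $\Tr(A^*A)\le\eta^2m$, we have $\rank P\le k^2\eta^2m$. Thus $P\F$ lies in a ball of radius $M\sqrt m$ in a space of real dimension at most $2k^3\eta^2m$. By the volume bound and \eqref{eq:eta}, it is covered by fewer than $e^{cm}$ closed balls of diameter $\sqrt{\alpha m}/k$. For each of these balls that meets $P\F$, choose a \emph{representative} $\xi_0$ of least norm among the elements of $\F$ that $P$ maps into the ball. By \eqref{eq:hoeffding}, we can fix $\sigma$ such that
\[
\|\Phi_\sigma(K\xi_0)\|^2\le3\|\xi_0\|^2+\alpha m\quad\text{for every representative }\xi_0 .
\]

Now let $\xi\in\F$ with $\|\xi\|^2\ge\alpha m$. Some representative satisfies $\|\xi_0\|\le\|\xi\|$ and $\|P(\xi-\xi_0)\|\le\|\xi\|/k$. Then $\|\Phi_\sigma(K\xi_0)\|\le2\|\xi\|$ and
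\[
\|K(\xi-\xi_0)\|\le\|P(\xi-\xi_0)\|+\tfrac2k\|\xi-\xi_0\|\le\tfrac5k\|\xi\| .
\]
Lemma~\ref{lem:Phi}(2) gives \eqref{eq:17}.

\emph{Step 2: all flat vectors.} Call $\xi\in\F$ \emph{bad} if it violates \eqref{eq:17}. If there is no bad vector, put $Z:=Y$. Otherwise, choose a bad vector $\beta$ whose support has the largest possible cardinality, and put
\[
Z:=Y\setminus\N_{2R}(\supp\beta).
\]
Step 1 gives $|\supp\beta|\le\|\beta\|^2<\alpha m$, so $|Y\setminus Z|\le N(2R)\alpha m=\tau m$.

Suppose that a bad vector $\xi$ is supported in $Z$. Then $\beta+\xi\in\F$, and $K\beta$ and $K\xi$ have disjoint supports. Therefore
\[
\|\Phi_\sigma(K(\beta+\xi))\|^2=\|\Phi_\sigma(K\beta)\|^2+\|\Phi_\sigma(K\xi)\|^2>17^2\|\beta+\xi\|^2,
\]
which contradicts the choice of $\beta$. Every $M$-flat vector is a positive multiple of an element of $\F$, so by homogeneity \eqref{eq:17} holds for all $M$-flat $\xi\in\ell^2(Z;\CC^k)$.

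\emph{Step 3: all vectors.} Given $\xi\in\ell^2(Z;\CC^k)$, let $\xi'=\sum_i\xi_i$ be given by Lemma~\ref{lem:flat}. The vectors $K\xi_i$ have disjoint supports, so Step 2 gives
\[
\|\Phi_\sigma(K\xi')\|^2=\sum_i\|\Phi_\sigma(K\xi_i)\|^2\le17^2\|\xi\|^2 .
\]
Since $\|A\xi-K\xi'\|\le\|A-K\|\|\xi\|+\|\xi-\xi'\|\le\frac2k\|\xi\|$, Lemma~\ref{lem:Phi}(2) gives \eqref{eq:moment}.
\end{proof}

\section{The quasi-local algebra}\label{sec:ql}

In this section $X$ does not have Property~A, and $H,\tau$ are as in Proposition~\ref{prop:ghost}. The required operator will be a direct sum of finite blocks.

\subsection{Construction of the blocks}

\begin{prop}\label{prop:block}
For every integer $n\ge1$ and every finite $F\subseteq X$, there are a finite set $Z\subseteq X\setminus F$ and $T\in\B(\ell^2(Z))$ such that:
\begin{enumerate}
\item $\|T\|\le23$, and $q_{2r}(T)\le46\,q_r(H)^{1/2}$ for all $r>0$;
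\item $|T_{x,y}|\le1/n$ for all $x,y\in Z$;
\item $\|T-S\|\ge\frac18$ for all $S\in\B(\ell^2(Z))$ with $\ppg(S)\le n$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose an integer $k\ge n$ with $\sqrt k>192N(n)$. Let $\eta$ be given by Proposition~\ref{prop:moment}, decreased so that $\eta\le1/k$. Take $Y$ from Proposition~\ref{prop:ghost}, and then $A$, $\sigma=(\sigma_1,\dots,\sigma_k)$ and $Z$ from Proposition~\ref{prop:moment}. The positive operator $A_Z:=\chi_ZH\chi_Z$ has norm at least $\frac12$. Regard each $\sigma_j$ as a multiplication operator on $\ell^2(Z)$, and define
\[
V:\ell^2(Z;\CC^k)\to\ell^2(Z),\qquad V(\xi_1,\dots,\xi_k):=\sum_{j=1}^k\sigma_jA_Z\xi_j .
\]
Let $C,D\subseteq Z$ and let $\xi\in\ell^2(D;\CC^k)$ be a unit vector. For $x\in Z$ we have $(V\xi)(x)=\langle(A\xi)(x),\sigma(x)\rangle$. Hence the Cauchy--Schwarz inequality and \eqref{eq:moment} give
\[
\|\chi_CV\xi\|^2=\sum_{x\in C}\Phi_\sigma(A\xi)(x)\,|(A\xi)(x)|\le23\|\chi_CA\xi\| .
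\]
Thus
\begin{equation}\label{eq:V}
\|\chi_CV\chi_D\|^2\le23\|\chi_CH\chi_D\|,\quad\text{and in particular}\quad\|V\|^2\le23 .
\end{equation}

For $t\in\{-1,1\}^k$, let $U_t$ be the unitary on $\ell^2(Z;\CC^k)$ that multiplies the $j$-th coordinate by $t_j$, and put
\[
T_t:=VU_tV^*=\sum_{j=1}^kt_j\,\sigma_jA_Z^2\sigma_j .
\]
We show that every $T_t$ satisfies (1) and (2), and that some $T_t$ satisfies (3).

Clearly $\|T_t\|\le23$. Let $C,D\subseteq Z$ with $d(C,D)>2r$, and put $W:=Z\cap\N_r(C)$. Then $d(D,W)>r$ and $d(C,Z\setminus W)>r$, and
\[
\chi_CT_t\chi_D=(\chi_CV)U_t(\chi_DV\chi_W)^*+(\chi_CV\chi_{Z\setminus W})U_t(\chi_DV)^* .
\]
By \eqref{eq:V}, each summand has norm at most $23\,q_r(H)^{1/2}$. This proves (1). For (2), note that $|(T_t)_{x,y}|\le k\|A_Z\delta_x\|\|A_Z\delta_y\|\le k\eta^2\le1/n$.

Suppose that (3) fails for every $t$. Choose $S_t$ with $\ppg(S_t)\le n$ and $\|T_t-S_t\|<\frac18$, so that $\|S_t\|\le24$. Take a unit vector $u\in\ell^2(Z)$ with $\|A_Zu\|\ge\frac12$, and consider the contractive functionals
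\[
\psi_t(S):=\frac1k\sum_{j=1}^kt_j\langle S\sigma_ju,\sigma_ju\rangle
=\sum_{x,y\in Z}S_{x,y}\,u(y)\overline{u(x)}\cdot\frac1k\sum_{j=1}^kt_j\sigma_j(x)\sigma_j(y).
\]
Let $t$ be uniformly random. Since the $t_j$ are orthonormal, the first expression gives $\EE\,\psi_t(T_t)=\|A_Zu\|^2\ge\frac14$. For the same reason, the average over $j$ in the second expression has second moment $1/k$. Hence
\[
\EE|\psi_t(S_t)|\le\frac{24}{\sqrt k}\sum_{d(x,y)\le n}|u(x)||u(y)|\le\frac{24N(n)}{\sqrt k}<\frac18 .
\]
This contradicts $|\psi_t(T_t-S_t)|<\frac18$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Under Property~A, the two algebras agree by \cite[Theorem~3.3]{SZ20}. Suppose that Property~A fails. Applying Proposition~\ref{prop:block} for $n=1,2,\dots$ in turn, we obtain operators $T_n$ on pairwise disjoint finite sets $Z_n$. Let $T:=\bigoplus_nT_n$, extended by zero to $\ell^2(X)$.

By (1), $T$ is bounded and $q_{2r}(T)\le46\,q_r(H)^{1/2}$. This tends to zero because $H\in C^*_u(X)$, so $T$ is quasi-local. By (2), it is a ghost. If $S$ has finite propagation and $n\ge\ppg(S)$, then (3) gives
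\[
\|T-S\|\ge\|T_n-\chi_{Z_n}S\chi_{Z_n}\|\ge\tfrac18 .
\]
Hence $T\notin C^*_u(X)$.

For general $\HH_0$, fix a unit vector $e\in\HH_0$ and consider the isometry
\begin{equation}\label{eq:J}
J:\ell^2(X)\to\ell^2(X;\HH_0),\qquad J\xi:=\xi\otimes e .
\end{equation}
The operator $JTJ^*$ is locally compact and quasi-local. If $S\in\CC[X;\HH_0]$, then $J^*SJ$ has finite propagation, so $\|JTJ^*-S\|\ge\|T-J^*SJ\|\ge\frac18$. Therefore $JTJ^*\in C^*_q(X;\HH_0)\setminus C^*(X;\HH_0)$. \qed

\section{The maximal Roe algebra}\label{sec:max}

To prove Theorem~\ref{thm:B}, we construct a positive operator of finite propagation that is not positive in the maximal completion.

\subsection{Graphs of large girth}
Graphs of the following kind appear in both \cite{FLZ} and \cite{DT}. Since we only need a lower bound on the number of edges, it is enough to percolate and remove all short cycles (compare \cite{Thom}).

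\begin{prop}\label{prop:girth}
Suppose that $X$ does not have Property~A, and let $b\ge1$. There is $L>0$ such that, for every integer $g\ge3$ and every finite $F\subseteq X$, there is a finite simple graph $(Y,E)$ of girth greater than $g$ with $\emptyset\ne Y\subseteq X\setminus F$, $|E|\ge b|Y|$, and $d(x,y)\le L$ for all $\{x,y\}\in E$.
\end{prop}

We first obtain local expansion directly from Proposition~\ref{prop:ghost}.

\begin{lem}\label{lem:expand}
Suppose that $X$ does not have Property~A. There are $R>0$ and $\tau\in(0,1)$ such that, for every $m\ge1$ and every finite $F\subseteq X$, some non-empty finite $Y\subseteq X\setminus F$ satisfies
\[
|\partial_Y\Omega|\ge\tau|\Omega|\quad\text{for all }\Omega\subseteq Y\text{ with }|\Omega|\le m,
\]
where $\partial_Y\Omega:=(Y\cap\N_R(\Omega))\setminus\Omega$.
\end{lem}

\begin{proof}
Take $H,\tau$ from Proposition~\ref{prop:ghost}, and choose $K$ and $R$ with $\ppg(K)\le R$ and $\|H-K\|\le\frac1{10}$. Let $Y_0$ be the set that the proposition gives for $F$ and $\eta=1/(10\sqrt m)$. Start with $Y=Y_0$. As long as some $\Omega\subseteq Y$ violates the conclusion, delete $\Omega\cup\partial_Y\Omega$ from $Y$. We are done unless this process ends with the empty set.

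In that case, the successive sets $\Omega_i$ are more than $R$ apart, and their union $Z$ satisfies $|Y_0\setminus Z|\le\tau|Y_0|$. But $\|H\chi_{\Omega_i}\|\le\eta\sqrt m=\frac1{10}$, so
\[
\|\chi_ZH\chi_Z\|\le\tfrac1{10}+\max_i\|\chi_{\Omega_i}K\chi_{\Omega_i}\|\le\tfrac3{10}.
\]
This contradicts Proposition~\ref{prop:ghost}(2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:girth}]
With $R,\tau$ as in Lemma~\ref{lem:expand}, put $\theta:=1-\tau^2/(4N(R)^2)$. Choose an integer $l\ge1$ with $5b\theta^l\le\frac12$, and put $L:=lR$. Given $g$ and $F$, take $Y$ from the lemma with $m:=N(gL)$.

Join distinct points of $Y$ at distance at most $R$, and let $\Delta$ be the Laplacian of this graph. Then $P:=1-\Delta/(2N(R))$ is a positive operator with non-negative entries and row sums one. If $|\supp f|\le m$, apply the lemma to the sets $\{|f|^2>t\}$ and integrate over $t>0$. Together with the Cauchy--Schwarz inequality, this gives the usual Cheeger estimate
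\[
\tau\|f\|^2\le\sum_{\text{edges }\{x,y\}}\bigl||f(x)|^2-|f(y)|^2\bigr|\le\langle\Delta f,f\rangle^{1/2}\bigl(2N(R)\|f\|^2\bigr)^{1/2}.
\]
Thus $\|\chi_\Omega P\chi_\Omega\|\le\theta$ whenever $|\Omega|\le m$. For $\Omega=Y\cap B(y,gL)$ and $i\le gl$ we have $P^i\delta_y=(\chi_\Omega P\chi_\Omega)^i\delta_y$. Hence $Q:=5bP^l$ satisfies
\[
0\le(Q^j)_{x,y}\le2^{-j}\quad\text{for}\quad x,y\in Y\text{ and }1\le j\le g .
\]

Select each pair $\{x,y\}$ of distinct points independently with probability $Q_{x,y}$, which is zero if $d(x,y)>L$. Let $E$ consist of the selected pairs that lie on no selected cycle of length at most $g$. Given that $\{x,y\}$ is selected, it lies on such a cycle with probability at most $\sum_{j=2}^{g-1}(Q^j)_{x,y}\le\frac12$. Therefore
\[
\EE|E|\ge\frac14\sum_{x}\sum_{y\ne x}Q_{x,y}\ge\frac14\Bigl(5b-\frac12\Bigr)|Y|\ge b|Y|,
\]
and some outcome has the required properties.
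\end{proof}

\subsection{Random edge signs}
The next lemma takes the place of the signing theorems from \cite{KLS,MSS}.

\begin{lem}\label{lem:sign}
Let $(Y,E)$ be a non-empty finite simple graph with $|E|\ge512|Y|$. There are signs $s_{xy}=s_{yx}\in\{-1,1\}$ for $\{x,y\}\in E$, and a real positive semidefinite matrix $T$ on $Y$ supported on the diagonal and the edges, such that $\|T\|\le2\max_x\deg(x)$ and
\begin{equation}\label{eq:negative}
\sum_{x\in Y}T_{x,x}+2\sum_{\{x,y\}\in E}s_{xy}T_{x,y}\le-\tfrac12|E| .
\end{equation}
\end{lem}

\begin{proof}
Let $A_s$ be the matrix with entries $s_{xy}$ on the edges and zero elsewhere. For uniformly random $s$ and fixed $v\in\{-1,1\}^Y$, the number $\frac12\langle A_sv,v\rangle$ is a sum of $|E|$ independent signs. By Hoeffding's inequality, it exceeds $|E|/16$ with probability at most $e^{-|E|/512}<2^{-|Y|}$. So we can fix $s$ such that $\langle A_sv,v\rangle\le|E|/8$ for all $v\in\{-1,1\}^Y$. The left side is affine in each coordinate of $v$, so the bound holds on the whole cube $[-1,1]^Y$.

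Let $D$ be the diagonal matrix of degrees and $\Lambda:=\frac12D-A_s$. Choose $v$ minimising $\langle\Lambda v,v\rangle$ on the cube, and put
\[
Z:=\{x\in Y:|v(x)|<1\},\qquad T:=\chi_Z\Lambda\chi_Z .
\]
If $w$ is a sufficiently small real vector supported in $Z$, then $v\pm w$ lie in the cube, and
\[
2\langle\Lambda w,w\rangle=\langle\Lambda(v+w),v+w\rangle+\langle\Lambda(v-w),v-w\rangle-2\langle\Lambda v,v\rangle\ge0 .
\]
Hence $T\ge0$, and the norm bound is clear. Comparison with the zero vector gives $\langle\Lambda v,v\rangle\le0$, so
\[
\sum_{x\notin Z}\deg(x)\le\langle Dv,v\rangle\le2\langle A_sv,v\rangle\le\tfrac14|E| .
\]
Thus at least $\frac34|E|$ edges have both ends in $Z$, and the left side of \eqref{eq:negative} is at most $|E|-\frac32|E|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
Under Property~A, $\lambda$ is an isomorphism by \cite[Proposition~1.3]{SW}. Suppose that Property~A fails. Proposition~\ref{prop:girth} with $b=512$ gives graphs $(Y_n,E_n)$, $n\ge1$, on pairwise disjoint sets, with girth greater than $3\cdot2^n$ and all edges of length at most $L$. Their degrees are at most $N(L)$. Take signs and matrices $T_n$ from Lemma~\ref{lem:sign}. With $e$ and $J$ as in \eqref{eq:J}, the operator
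\[
T:=J\Bigl(\bigoplus_nT_n\Bigr)J^*
\]
belongs to $\CC[X;\HH_0]$ and is positive on $\ell^2(X;\HH_0)$. An injective $*$-homomorphism of $C^*$-algebras reflects positivity, so it suffices to show that $T$ is not positive in $C^*_{\max}(X;\HH_0)$. For this we use the state of Deng and Tian \cite[Section~4]{DT}, constructed here with coefficients.

Let $d_n$ be the graph distance on $Y_n$. For $1\le i\le n$, let $\kappa_{n,i}(x,y)$ be the product of the signs along the unique shortest path from $x$ to $y$ if $d_n(x,y)\le2^i$, and zero otherwise. In particular, $\kappa_{n,i}(x,x)=1$, and $\kappa_{n,i}(x,y)=s_{xy}$ on edges.

Claim: for each $\Omega\subseteq Y_n$, the kernel $\kappa_{n,i}$ is positive semidefinite on $\Omega$ for all but at most $|\Omega|^2$ values of $i$. Indeed, exclude those $i$ for which some pair in $\Omega$ has $2^i<d_n(x,y)\le2^{i+1}$. For any other $i$, the relation $d_n(x,y)\le2^i$ is an equivalence relation on $\Omega$, and $\kappa_{n,i}$ vanishes between distinct classes. If $o,x,y$ lie in one class, the three shortest paths between them form a tree, by the girth bound. So $\kappa_{n,i}(x,y)=\kappa_{n,i}(x,o)\kappa_{n,i}(y,o)$, which proves the claim.

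Let $\mathcal A$ be the unital $*$-algebra of all bounded operators of finite propagation on $\ell^2(X;\HH_0)$. For $S\in\mathcal A$, put
\[
\varphi_n(S):=\frac1{n|Y_n|}\sum_{i=1}^n\sum_{x,y\in Y_n}\kappa_{n,i}(x,y)\langle S_{x,y}e,e\rangle .
\]
If $\ppg(S)\le r$, then $|\varphi_n(S)|\le N(r)\|S\|$ and
\[
\varphi_n(S^*S)=\frac1{n|Y_n|}\sum_{z\in\N_r(Y_n)}\ \sum_{i=1}^n\ \sum_{x,y\in Y_n\cap B(z,r)}\kappa_{n,i}(x,y)\langle S_{z,y}e,S_{z,x}e\rangle .
\]
The innermost sum is real and has modulus at most $N(r)^2\|S\|^2$. By the claim, for each $z$ it is non-negative for all but $N(r)^2$ values of $i$. As $|\N_r(Y_n)|\le N(r)|Y_n|$, we get $\varphi_n(S^*S)\ge-N(r)^5\|S\|^2/n$. The limit $\varphi$ of the $\varphi_n$ along a free ultrafilter is therefore a positive functional on $\mathcal A$. By \eqref{eq:negative}, $\varphi_n(T)\le-|E_n|/(2|Y_n|)\le-256$ for all $n$, so $\varphi(T)<0$.

Finally, $\mathcal A$ is spanned by its unitaries. To see this, use bounded geometry to split the pairs of distinct points at distance at most $r$ into finitely many matchings. Each matching defines an involution of $X$, and so a unitary $U_j\in\mathcal A$. Every operator of propagation at most $r$ has the form $D_0+\sum_jD_jU_j$, with all $D_j$ in the unital $C^*$-algebra $\ell^\infty(X;\B(\HH_0))$, and this algebra is spanned by its unitaries.

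Unitaries act isometrically in the GNS construction for $\varphi$, which thus gives a $*$-representation $\pi$ of $\mathcal A$ by bounded operators. Its restriction to $\CC[X;\HH_0]$ extends to $C^*_{\max}(X;\HH_0)$. Since $\varphi(T)<0$, the operator $\pi(T)$ is not positive. Hence $T$ is not positive in $C^*_{\max}(X;\HH_0)$. \qed

\end{document}
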